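\documentclass{article}

\title{Chaos in the Stochastic Wright and Mackey--Glass Equations:\\ Positivity of the Lyapunov Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the invariant measures of the stochastic Wright and Mackey--Glass equations can be chaotic, in the sense that their top Lyapunov exponent is positive. Without noise, Wright's equation obeys a Poincar\'e--Bendixson theorem. We show that exponentially weak noise makes it chaotic: for a large growth rate $r$, the exponent changes sign at the noise intensity $\sigma\sim s_*\sqrt{2r}\,e^{-r}$, where $s_*\approx1.556$, and it is positive for all larger $\sigma$. It is also positive for every $r>0$ once $\sigma$ is large. For the Mackey--Glass feedback $x^q/(1+x^p)$, with $q\in\{0,1\}$, a positive exponent occurs for some parameter values if and only if $p-q>1$. It occurs at any prescribed noise intensity if $p$ and the production rate are large.
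\end{abstract}

\section{Introduction}

The aim of this paper is to prove chaos for two classical delay equations driven by multiplicative white noise. These are Wright's equation \cite{Wright},
\begin{equation}\label{eq:WX}
\mathrm dX(t)=rX(t)\big(1-X(t-1)\big)\dd t+\sigma X(t)\circ\mathrm dW(t),
\end{equation}
and the Mackey--Glass equations \cite{MG},
\begin{equation}\label{eq:MGX}
\mathrm dX(t)=\Big[-\gamma X(t)+r\frac{X(t-1)^q}{1+X(t-1)^p}\Big]\dd t+\sigma X(t)\circ\mathrm dW(t),\qquad q\in\{0,1\}.
\end{equation}
Here $W$ is a Brownian motion, the constants $r,\gamma,p,\sigma$ are positive, the delay has been scaled to one, and only positive solutions are considered. The Stratonovich form means that the noise is simply added to the equation for $\log X$.

Van den Bosch, van Gaans and Verduyn Lunel \cite{BGV} gave general criteria for the existence of invariant measures for stochastic delay equations, and these have been applied to \eqref{eq:WX} and \eqref{eq:MGX} in \cite{BGVW,BGVMG,BS}. The problem behind that programme, as explained in \cite{BGVMG}, is to show that such equations sustain chaos in the long run. An invariant measure alone does not settle this. What matters is the sign of its top Lyapunov exponent $\lambda$, the almost sure exponential growth rate of small perturbations of a solution under a fixed realisation of the noise. We call the equation \emph{chaotic} if $\lambda>0$. Since the invariant measure is unique and describes the statistics of every positive solution (see \S\ref{sec:setting}), such chaos is observed from every initial condition.

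Our main results are Theorems \ref{thm:W} and \ref{thm:MG}. To describe them, let $Z$ be a standard normal variable and put
\begin{equation}\label{eq:Lambda}
\Lambda(s)=\EE\log|1+sZ|,\qquad s>0.
\end{equation}
This function has a single zero $s_*$, numerically $s_*\approx1.556$, at which it changes from negative to positive; see Appendix \ref{app:Lambda}. We prove the following.
\begin{enumerate}[(a)]
\item For Wright's equation with $\sigma=s\sqrt{2r}\,e^{-r}$ we have $\lambda=(\Lambda(s)+o(1))\,re^{-r}$ as $r\to\infty$.
\item For every $\eps>0$, Wright's equation is chaotic in the entire region $\sigma\geq(1+\eps)s_*\sqrt{2r}\,e^{-r}$, apart from a bounded set of pairs $(r,\sigma)$.
\item Equation \eqref{eq:MGX} is chaotic for some $(\gamma,r,\sigma)$ if and only if $p-q>1$. Moreover, for any given $\gamma,\sigma>0$ it is chaotic when $p$, and then $r$, are sufficiently large.
\end{enumerate}
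For $\sigma=0$, chaos is excluded in \eqref{eq:WX}, and in \eqref{eq:MGX} with $q=0$, by the Poincar\'e--Bendixson theorem of Mallet-Paret and Sell \cite{MPS}. Accordingly, the invariant measure of \eqref{eq:WX} is interpreted in \cite{BGVW} as a noisy version of the equilibrium or of the periodic orbit. Statements (a) and (b) show how little noise it takes to change the character of the dynamics. Note that (b) includes $r<\pi/2$, where the deterministic equilibrium attracts all positive solutions \cite{BJ}.

The It\^o versions of the equations are obtained by replacing $r$ with $r-\sigma^2/2$ in \eqref{eq:WX}, after rescaling $X$, and $\gamma$ with $\gamma+\sigma^2/2$ in \eqref{eq:MGX}. Thus (a), (b) and the second half of (c) also cover the It\^o equations of \cite{BGVW,BGVMG}. Our Mackey--Glass results need a large production rate; they do not reach the parameter values of \cite{MG}, nor the case $\sigma=0$. For Wright's equation we prove $\lambda<0$ only in the scaling of (a).

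\paragraph{Earlier work} Noise-driven chaos in delay equations has been observed numerically, e.g., in \cite{CKLL,KS}. We know of no earlier proof of $\lambda>0$ for \eqref{eq:WX} or \eqref{eq:MGX}. The mechanism behind (a) is a form of the shear-induced chaos of Wang, Lin and Young \cite{WY,LY}, which has been established under white noise for two-dimensional models \cite{ELR,CE,Bax}. A general finite-dimensional method is given in \cite{BBP}. From Blumenthal, Xue and Young \cite{BXY} we take the principle that noise keeps tangent vectors away from contracting directions. In infinite dimensions it is already difficult to show that $\lambda>-\infty$; see \cite{HR,HPRY} for parabolic equations, and \cite{MS,Sch13} for growth rates of linear delay equations. The use of fresh noise to control the shape of a solution segment is close in spirit to \cite{Sch13}. The integrating factor in \S\ref{sec:setting} is standard \cite{MS,BS}, and the large-$r$ analysis of the deterministic Wright cycle goes back at least to Fowler \cite{Fowler}.

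\paragraph{Method} The variational equations have oscillating solutions, so that one cancellation could undo any amount of earlier growth. Our main tool, Lemma \ref{lem:anti}, bounds the probability of a cancellation, uniformly over all coefficients and all tangent vectors. With it we cut a solution into cycles and show that the expected logarithmic growth over a cycle is positive. In the critical scaling for \eqref{eq:WX}, a cycle multiplies perturbations by approximately $1+sZ$. For \eqref{eq:MGX}, each burst of production multiplies them by approximately $-(p-q)$.

\paragraph{Organisation} In \S\ref{sec:setting} we pass to logarithmic variables and define $\lambda$. The estimates common to both equations are proved in \S\ref{sec:cancel}. Wright's equation is treated in \S\ref{sec:W} and the Mackey--Glass equations in \S\ref{sec:MG}. The appendices contain two facts on Brownian motion and the properties of $\Lambda$.

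\section{Invariant measures and Lyapunov exponents}\label{sec:setting}

Let $(\F_t)$ be the usual filtration of $W$. We write $Y_t(\theta)=Y(t+\theta)$, $-1\leq\theta\leq0$, for segments in $C[-1,0]$, $\osc(f,I)$ for the oscillation of $f$ on an interval $I$, and $\|\cdot\|_j$ for the norm of $L^j(\PP)$. The positive constants $C,c$ may change from line to line.

\paragraph{Wright's equation} For $Y=\log(rX)$, equation \eqref{eq:WX} and its variational equation read
\begin{equation}\label{eq:W}
\mathrm dY(t)=\big(r-e^{Y(t-1)}\big)\dd t+\sigma\dd W(t),\qquad v'(t)=-e^{Y(t-1)}v(t-1).
\end{equation}
The solution is found by the method of steps from
\begin{equation}\label{eq:Wint}
Y(t)=Y(0)+B(t)-I(t-1),\qquad B(t)=rt+\sigma W(t),\qquad I(t)=\int_{-1}^te^{Y(s)}\dd s.
\end{equation}
In particular, $Y-B$ is non-increasing on $[0,\infty)$. For $u\geq1$ this gives $(e^{B-Y})'(u)=e^{B(u)-Y(u)+Y(u-1)}\geq e^{B(u-1)}$. Integrating over $[t-1,t]$, we find for every initial segment that
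\begin{equation}\label{eq:upper}
Y(t)\leq\osc(B,[t-2,t]),\qquad t\geq2.
\end{equation}
By \cite[Thm.~1.3]{BGVW}, equation \eqref{eq:W} has an invariant probability measure on $C[-1,0]$ for all $r,\sigma>0$.

\paragraph{The Mackey--Glass equations} Put $m=p-q$, $\kappa=p\log r/(m+1)$ and $Y=\log X-\kappa/p$. Then \eqref{eq:MGX} and its variational equation become
\begin{equation}\label{eq:MG}
\mathrm dY(t)=(k(t)-\gamma)\dd t+\sigma\dd W(t),\qquad v'(t)=k(t)\big[G'(Y(t-1))v(t-1)-v(t)\big],
\end{equation}
where
\[
k(t)=e^{G(Y(t-1))-Y(t)},\qquad G(y)=-my-\log\big(1+e^{-py-\kappa}\big),\qquad -m<G'<q.
\]
For this equation we set $B(t)=\sigma W(t)-\gamma t$ and $A(t)=\int_0^tk(s)\dd s$, so that $Y=Y(0)+B+A$. Now $Y-B$ is non-decreasing, and
\begin{equation}\label{eq:mu}
(e^A)'(t)=\mu(t):=e^{G(Y(t-1))-Y(0)-B(t)},\qquad (e^Av)'(t)=\mu(t)\,G'(Y(t-1))\,v(t-1).
\end{equation}
Again the method of steps gives global solutions. For $s\leq t$ we have
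\begin{equation}\label{eq:average}
v(t)=e^{A(s)-A(t)}v(s)+e^{-A(t)}\int_s^t\mu(u)\,G'(Y(u-1))\,v(u-1)\dd u,
\end{equation}
which exhibits $v(t)$ as a convex combination of $v(s)$ and the values $G'(Y(u-1))v(u-1)$.

For either equation, let $U(t,s)\colon v_s\mapsto v_t$ be the evolution operator of the variational equation on $C[-1,0]$. It is the derivative of $Y_t$ with respect to $Y_s$. The next result is standard; the uniqueness argument is that of Scheutzow \cite{Sch84}.

\begin{proposition}\label{prop:ergodic}
Suppose that \eqref{eq:W} or \eqref{eq:MG} has an invariant probability measure $\nu$. Then $\nu$ is unique and has full support. There is a constant $\lambda\in[-\infty,\infty)$ such that, for every initial segment,
\[
\lim_{t\to\infty}\frac1t\log\|U(t,2)\|=\lambda,\qquad\lim_{t\to\infty}\frac1t\int_0^tf(Y_s)\dd s=\int f\dd\nu\qquad\PP\text{-a.s.},
\]
for each bounded measurable $f$. Moreover, $2\lambda\leq\EE\log\|U(2,0)\|$ when $Y_0$ has law $\nu$.
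\end{proposition}

\begin{proof}
The drift is locally bounded along every continuous path and solutions are global. Hence the law of $Y$ on $[0,2]$ is equivalent to that of $Y(0)+\sigma W$ \cite[Thm.~7.7]{LS}. The laws of $Y_2$ for different initial segments are therefore mutually equivalent and have full support, and each invariant measure is equivalent to them. So $\nu$ is unique and ergodic.

For $0\leq s\leq t\leq1$ we have $\|U(t,s)\|\leq1+I(0)$ for \eqref{eq:W}, and $\|U(t,s)\|\leq\max\{1,m\}$ for \eqref{eq:MG}. The first bound is integrable under $\nu$ by \eqref{eq:upper}. The ergodic theorems of Kingman \cite{Kingman} and Birkhoff now give the assertions for $\nu$-almost every value of $Y_2$. This suffices, since the law of $Y_2$ is always equivalent to $\nu$.
\end{proof}

We measure the size of $v$ by $N(t)=\|v\|_{L^2[t-1/2,t]}$. For all initial data $(Y_0,v_0)$, Proposition \ref{prop:ergodic} yields
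\begin{equation}\label{eq:lower}
\lambda\geq\limsup_{t\to\infty}t^{-1}\log N(t)\qquad\PP\text{-a.s.}
\end{equation}

\section{Control of cancellations in the variational equation}\label{sec:cancel}

In \S\ref{sec:anti} we prove the basic anti-concentration estimate. In \S\ref{sec:loss} we use it to limit the decay of $v$, and in \S\ref{sec:cycles} we reduce lower bounds for $\lambda$ to estimates over one cycle. Throughout, $K=8(1+1/\sigma)$.

\subsection{An anti-concentration estimate}\label{sec:anti}

\begin{lemma}\label{lem:anti}
Let $w(t)=w(0)+\int_0^t\psi(s)e^{\sigma W(s)}\dd s$, where $w(0)\in\R$ and $\psi\in C[0,1]$ are deterministic. Then
\[
\PP\big(\|w\|_{L^2[0,1]}>x|w(1)|\big)\leq K/x,\qquad x>0.
\]
\end{lemma}

The point is that $K$ does not depend on $\psi$, however rapidly $\psi$ oscillates.

\begin{proof}
We may assume $\psi\neq0$ and $x\geq8$. Let $D$ and $D^*$ be the Malliavin derivative and its adjoint, and let $\|\cdot\|$ denote the norms of $L^2[0,1]$ and $L^2([0,1]^2)$. We use the inequality $\EE(D^*n)^2\leq\EE\|n\|^2+\EE\|Dn\|^2$ \cite[Sec.~1.3]{Nualart}.

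Put $g(s)=w(1)-w(s)$, so that $\|g\|>0$. Then $Dw(1)=\sigma g$ and $D_ug(s)=\sigma g(s\vee u)$, whence
\[
\|Dg\|\leq\sqrt2\,\sigma\|g\|.
\]
For $\eta>0$ let $S=(\|g\|^2+\eta)^{1/2}$, $n=g/S$ and $F=w(1)/S$. By the chain rule, $\|DS\|\leq\sqrt2\sigma S$ and $\|Dn\|\leq\sqrt2\sigma$. Consequently,
\[
\langle DF,n\rangle\geq\sigma\big(\|n\|^2-\sqrt2|F|\big),\qquad\EE(D^*n)^2\leq1+2\sigma^2.
\]
Let $0<\eps\leq1/6$ and take a smooth odd function $\chi$ with $\mathbf 1_{[-\eps,\eps]}\leq\chi'\leq\mathbf 1_{[-2\eps,2\eps]}$. Then
\[
\sigma\,\EE\big[\chi'(F)(\|n\|^2-2\sqrt2\eps)\big]\leq\EE\langle D\chi(F),n\rangle=\EE[\chi(F)D^*n]\leq2\eps\sqrt{1+2\sigma^2}.
\]
As $\eta\to0$ we have $\|n\|\to1$, and we obtain $\PP(|w(1)|\leq\eps\|g\|)\leq6(1+1/\sigma)\eps$. Since $\|w\|\leq|w(1)|+\|g\|$, the choice $\eps=1/(x-1)$ finishes the proof.
\end{proof}

\subsection{Consequences for the size of a perturbation}\label{sec:loss}

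To treat both equations at once, put $A=0$ and $\alpha(t)=e^{Y(t-1)}$ for \eqref{eq:W}. For \eqref{eq:MG} assume $m>1$ and put $\alpha(t)=mk(t)$. In both cases
\[
|v'(t)|\leq\alpha(t)\big(|v(t)|+|v(t-1)|\big),\qquad0\leq A'\leq\alpha.
\]
Let $w=e^Av$ and define
\[
\ell(t)=\log^+\frac{\|w\|_{L^2[t-1,t]}}{|w(t)|},\qquad L(t,t')=\int_t^{t'}\big(2+4\ell(u)\big)\dd u.
\]
Lemma \ref{lem:anti} applies to $w$ on $[t-1,t]$, for $t\geq2$, after conditioning. For \eqref{eq:W} we condition on $\F_{t-2}$. This fixes $v$ on $[t-2,t-1]$, and on that interval $Y$ is a fixed function plus $\sigma(W-W(t-2))$. For \eqref{eq:MG} we condition on $\F_{t-1}$ and use \eqref{eq:mu}, with $-W$ in place of $W$; here $t\geq1$ is enough. Thus, for all initial data and all $t\geq2$,
\begin{equation}\label{eq:ell}
\PP(\ell(t)>x)\leq Ke^{-x},\qquad\EE e^{\ell(t)/2}\leq2\sqrt K,\qquad\|\ell(t)\|_j\leq C_j\log K.
\end{equation}
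For any random time $T\geq2$, the Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:Lrandom}
\|L(2,T)\|_4\leq\sum_{i\geq2}\PP(T>i)^{1/8}\,\|L(i,i+1)\|_8\leq C\|T\|_{16}\log K.
\end{equation}

We always start from $v_0\equiv1$. Then, almost surely, $w$ does not vanish identically on $[1,2]$: for \eqref{eq:W} because $v'(1)\neq0$, and for \eqref{eq:MG} because $w(1)\neq0$ by Lemma \ref{lem:anti}. By induction, Lemma \ref{lem:anti} gives $w(t)\neq0$ almost surely for each $t\geq2$. Hence, almost surely, $N(t)>0$ for all $t\geq2$. We often restart the clock at a stopping time by the strong Markov property. The new segment $v_0$ is then arbitrary, but this non-vanishing property persists.

\begin{lemma}\label{lem:loss}
Let $t\geq2$. Then
\begin{align*}
\log|v(t')|&\geq\log N(t)-L(t,t')-\ell(t')-\big(A(t')-A(t-\tfrac12)\big),&&t'\geq t,\\
\log N(t')&\geq\log N(t)-L(t,t')-\big(A(t')-A(t-\tfrac12)\big),&&t'\geq t+\tfrac12.
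\end{align*}
\end{lemma}

\begin{proof}
Define $N_w$ as $N$, with $w$ in place of $v$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\log N_w(s)\geq-\tfrac12+2\int_{s-1/2}^s\log|w(u)|\dd u.
\end{equation}
On the other hand, $|w(u)|\geq e^{-\ell(u)}N_w(s)$ for $u\in[s,s+1/2]$. Alternating these two bounds along $s=t,t+1/2,\dots$ yields
\[
\log|w(u)|\geq\log N_w(t)-\ell(u)-\tfrac12L(t,u),\qquad u\geq t.
\]
Insert this in \eqref{eq:jensen} with $s=t'$, and use that $A$ is non-decreasing.
\end{proof}

The next lemma says that $v$ becomes, and remains, nearly constant while $\alpha$ is small.

\begin{lemma}\label{lem:quiet}
\begin{enumerate}[\normalfont(a)]
\item If $|v|\leq2|v(t)|\neq0$ on $[t-1,t]$ and $\alpha\leq1/10$ on $[t,t']$, then $|(\log|v|)'|\leq5\alpha$ on $[t,t']$.
\item Let $t\geq4$ and $\eta\leq1/10$ be deterministic. Outside an event of probability at most $3\sqrt K\eta^{1/28}$, the bound $\alpha\leq\eta$ on $[t-2,t]$ implies $|v/v(t)-1|\leq5\sqrt\eta$ on $[t-1,t]$.
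\end{enumerate}
\end{lemma}

\begin{proof}
(a) As long as $|v(u-1)|\leq4|v(u)|$, we have $|(\log|v|)'(u)|\leq5\alpha(u)\leq1/2$. This gives the stronger bound $|v(u-1)|\leq2e^{1/2}|v(u)|$, so the condition never fails.

(b) By Lemma \ref{lem:loss}, for $u\in[t-1,t]$,
\[
|v(u)-v(t)|\leq\eta\int_{t-2}^t|v|\leq\eta\sum_{i=0}^3N(t-i/2)\leq5\eta e^{F}|v(t)|,\qquad F=\ell(t)+L(t-\tfrac32,t).
\]
Since $(F-3)/7$ is an average of values of $\ell$, Jensen's inequality and \eqref{eq:ell} give $\EE e^{F/14}\leq3\sqrt K$. Now apply Markov's inequality to the event $e^F>\eta^{-1/2}$.
\end{proof}

\subsection{Decomposition into cycles}\label{sec:cycles}

Fix $d\geq2$ and a set $\mathcal E\subset C[-1,0]$. A \emph{cycle} is a finite stopping time $T\geq d$, depending measurably on the initial data $(Y_0,v_0)$, such that $Y_0\in\mathcal E$ implies $Y_T\in\mathcal E$. Iterating it gives stopping times $0=T_0<T_1<\dots$. The \emph{gain} of the cycle is
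\[
\xi=\log N(T+d)-\log N(d).
\]
The offset $d$ ensures that only noise after time $0$ is needed to estimate $\xi$.

\begin{lemma}\label{lem:cycles}
Suppose there are constants $g,z,C$ such that $\EE[\xi\wedge z]\geq g$ and $\EE(\xi^-)^2\leq C$ for all initial data with $Y_0\in\mathcal E$. Then
\[
\liminf_{j\to\infty}j^{-1}\log N(T_j+d)\geq g\qquad\PP\text{-a.s.}
\]
In particular, $\lambda>0$ if $g>0$ and $\liminf_jT_j/j<\infty$ almost surely. The latter holds if $\EE T$ is bounded uniformly in the initial data.
\end{lemma}

\begin{proof}
The gain $\xi_j$ of the cycle starting at $T_j$ is $\F_{T_{j+2}}$-measurable. So the variables $\xi_j\wedge z-\EE[\xi_j\wedge z\mid\F_{T_j}]$, taken separately for even and odd $j$, are martingale differences that are bounded in $L^2$. Their averages tend to zero almost surely. The remaining claims follow from \eqref{eq:lower} and Fatou's lemma.
\end{proof}

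\section{The transition to chaos in Wright's equation}\label{sec:W}

\begin{theorem}\label{thm:W}
Let $\lambda(r,\sigma)$ be the Lyapunov exponent of \eqref{eq:W}, and let $s_*$ be the zero of \eqref{eq:Lambda}.
\begin{enumerate}[\normalfont(i)]
\item For every $\eps>0$ there is an $R_0$ such that $\lambda(r,\sigma)>0$ whenever
\[
r+\sigma\geq R_0\qquad\text{and}\qquad\sigma\geq(1+\eps)s_*\sqrt{2r}\,e^{-r}.
\]
\item Uniformly for $s$ in compact subsets of $(0,\infty)$,
\[
\lim_{r\to\infty}\frac{e^r}{r}\,\lambda\big(r,s\sqrt{2r}\,e^{-r}\big)=\Lambda(s).
\]
\end{enumerate}
\end{theorem}

When $R=r+\sigma$ is large, a solution alternates between short outbreaks and long periods in which $Y$ is very negative. We treat $\sigma\geq1$ in \S\ref{sec:strong} and $e^{-\sqrt r}\leq\sigma\leq1$ in \S\ref{sec:weak}. Smaller noise requires the computation in \S\ref{sec:multiplier}. In all cases we need to know that a collapse can be reached from any state at a cost that does not grow with $r$.

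\begin{lemma}\label{lem:crash}
For every $a\geq1$ there are an integer $n_0$ and a constant $C$ such that, for $R\geq1$ and every initial segment,
\[
\PP\big(Y(i)\leq-aR\text{ for some integer }2\leq i\leq n_0\big)\geq C^{-1}e^{-C/\sigma^2}.
\]
\end{lemma}

\begin{proof}
Take $n_0\geq a+11$ and let $\Gamma=\{|W(t)-t|\leq1\text{ on }[0,n_0]\}$. On $\Gamma$ we have $|B(t)-Rt|\leq R$, and $Y\leq4R$ on $[2,n_0]$ by \eqref{eq:upper}. If $Y(4)>-aR$, then \eqref{eq:Wint} gives $I(n_0-1)-I(3)\geq R$. So on $\Gamma$, either $Y(4)\leq-aR$, or
\begin{equation}\label{eq:active}
I(s+\tfrac12)-I(s)\geq R/(2n_0)
\end{equation}
for some $s\in\frac12\mathbb Z\cap[3,n_0-\frac32]$. One of these alternatives holds on an event $\Gamma'\subset\Gamma$ with $\PP(\Gamma')\geq\PP(\Gamma)/(2n_0)$. If it is the first one, we are done.

Otherwise, fix the corresponding $s$. Let $f$ be the continuous function that vanishes before $s-1/2$, equals a constant $a'$ after $s$, and is linear in between. Replace $\sigma W$ by $\sigma W+f$. The drift of $Y$ is unchanged up to time $s+1/2$, so the left-hand side of \eqref{eq:active} is multiplied by $e^{a'}$. At time $i=\lceil s+3/2\rceil$ the new solution satisfies
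\[
Y(i)=Y(s+1)+B(i)-B(s+1)-\big(I(i-1)-I(s)\big)\leq7R+a'-e^{a'}R/(2n_0).
\]
This is at most $-aR$ if $a'=a'(a)$ is large. By the Cameron--Martin theorem and the Cauchy--Schwarz inequality, the shifted event $\Gamma'+f/\sigma$ has probability at least $\PP(\Gamma')^2\exp(-2a'^2/\sigma^2)$.
\end{proof}

\subsection{Strong noise}\label{sec:strong}

\begin{proposition}\label{prop:strong}
If $\sigma\geq1$ and $R=r+\sigma$ is sufficiently large, then $\lambda>0$.
\end{proposition}

\begin{proof}
Here $K\leq16$. Take $n_0$ from Lemma \ref{lem:crash} with $a=10$. Call an integer $i\in[3,n_0+4]$ \emph{calm} if $Y\leq-3$ and $|v|\leq2|v(i)|$ on $[i-1,i]$. If there is a calm integer, let $i_*$ be the first one, and let $T$ be the first time $t\geq i_*$ with $Y(t)=-3$. Otherwise let $T=n_0+4$. We use $\mathcal E=C[-1,0]$ and $d=2$.

By Proposition \ref{prop:ergodic}, $Y>-3$ during a positive fraction of the time. Each cycle contains at most $n_0+4$ units of such time. Hence $T<\infty$ and $\liminf_jT_j/j<\infty$ almost surely.

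\textit{Step 1: a calm integer exists with probability at least $c$.} By Lemma \ref{lem:crash}, with probability at least $c$ there is a first integer $i\in[2,n_0]$ with $Y(i)\leq-10R$. With conditional probability at least $1/2$ we have $B-B(i)\leq5R$ on $[i,i+4]$, so that $Y\leq-5R$ there. By Lemma \ref{lem:quiet}(b), $i+4$ is then calm, outside an event whose conditional probability tends to zero as $R\to\infty$.

\textit{Step 2: the losses are bounded in $L^2$.} If there is no calm integer, then $\xi\geq-L(2,n_0+6)$. Otherwise, Lemmas \ref{lem:loss} and \ref{lem:quiet}(a) give
\[
\xi\geq\zeta-L(2,i_*)-\ell(i_*)-5\int_{i_*-1}^Te^{Y(s)}\dd s,\qquad\zeta=\log\frac{N(T+2)}{|v(T)|}.
\]
The terms involving $L$ and $\ell$ are bounded in $L^2$ by \eqref{eq:ell}. On $[i_*,T]$ we have $e^Y\leq e^{-3}$, and the It\^o drift of $e^Y$ is $(r+\sigma^2/2-e^{Y(t-1)})e^{Y(t)}\geq e^{Y(t)}/4$. So, at every stopping time in $[i_*,T]$, the conditional expectation of the remaining part of $\int_{i_*}^Te^Y$ is at most $1$. This integral therefore has second moment at most $2$.

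\textit{Step 3: the growth $\zeta$ is of order $R$.} Restart the clock at $T$ and normalise $v(0)=1$. On $[0,1]$ we have $1/2\leq v\leq2$ by Lemma \ref{lem:quiet}(a), and $Y\geq B-3-e^{-3}$ by \eqref{eq:Wint}. Hence
\[
-v'(1+t)\geq e^{B(t)-4},\qquad0\leq t\leq1.
\]
This implies $\zeta\geq-C-\sigma\max_{[0,1]}|W|$. Let $\Gamma_\eta$ be the event that $W\geq\eta$ on some interval of length $\eta$ inside $[\eta,3/4]$. On that interval $B\geq\eta R$, so $v\leq2-\eta e^{\eta R-4}$ on $[7/4,2]$. Thus $\zeta\geq\eta R/2$ on $\Gamma_\eta$ when $R$ is large. The events $\Gamma_\eta$ increase as $\eta\downarrow0$, and their probabilities tend to one. Fix $\eta_0$ with $\PP(\Gamma_{\eta_0})\geq1/2$. Then, for fixed $\eta<\eta_0$ and large $R$,
\[
\EE[\zeta\wedge R]\geq\eta_0R/4-C-R\,\EE\big[\max_{[0,1]}|W|;\Gamma_\eta^c\big].
\]
This is at least $\eta_0R/8$ if $\eta$ is small and $R$ is large.

Together, the three steps give $\EE[\xi\wedge R]\geq cR-C>0$, and Lemma \ref{lem:cycles} applies.
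\end{proof}

\subsection{Weak noise}\label{sec:weak}

For the rest of \S\ref{sec:W}, let $r$ be large and $e^{-r}\leq\sigma\leq1$, so that $K\leq16e^r$. Put
\[
t_1=600,\qquad t_2=t_1+10,\qquad H=t_1r,\qquad\mathcal E=\{\varphi:\max\varphi=\varphi(0)=-H\},\qquad d=4.
\]
Let $Y_0\in\mathcal E$. Let $\theta$ be the first integer $i\geq t_2$ with $Y<-H$ on $[i-1,i]$, and let $T$ be the first time after $\theta$ at which $Y=-H$. All estimates below are uniform in $\sigma$ and in the initial data.

\begin{lemma}\label{lem:weak}
We have $\|T\|_{16}\leq Ce^{2r}$ and $\|\xi^-\|_4\leq e^{3r}$. There is an event $\Gamma$ with $\PP(\Gamma^c)\leq Ce^{-20r}$ on which the following hold:
\begin{enumerate}[\normalfont(a)]
\item $T\leq e^{4r}$, and $Y\leq-H$ on $[t_1+2,T]$;
\item $v/v(4)=1+O(e^{-200r})$ on $[3,4]$, and $\xi=\log|v(t_2)/v(4)|+O(e^{-200r})$;
\item $N(t_1+2)\geq e^{r/4}|v(4)|$.
\end{enumerate}
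\end{lemma}

\begin{proof}
Let $\Gamma_0=\{|\sigma W|\leq r/10\text{ on }[0,t_2]\}$, so that $\PP(\Gamma_0^c)\leq Ce^{-cr^2/\sigma^2}$. On $\Gamma_0$ we have $Y(t)\leq r(t-t_1)+r/10$ for $0\leq t\leq t_2$, and hence $I(t_1-1/5)\leq1$. It follows that $Y(t)\geq r(t-t_1)-r/10-1$ on $[0,t_1+4/5]$, and so
\begin{equation}\label{eq:outbreak}
I(t_1+\tfrac35)-I(t_1+\tfrac12)\geq e^{r/3}.
\end{equation}
Consequently $Y\leq-e^{r/4}$ on $[t_1+2,t_2]$, and $\theta=t_2$.

Off $\Gamma_0$ we apply Lemma \ref{lem:crash} repeatedly, with $a=t_1+2$. Once $Y(i)\leq-aR$, the solution stays below $-H$ on $[i,i+1]$ with probability at least $1/2$. So, given $\F_{t_2}$, the time $\theta-t_2$ is dominated by a constant multiple of a geometric variable with mean $Ce^{C/\sigma^2}$. For each fixed $j$ and large $r$ we obtain
\[
\EE\theta^j\leq C_j+C_je^{jC/\sigma^2}\,\PP(\Gamma_0^c)\leq C_j.
\]
By \eqref{eq:upper}, and since $Y\leq B$ on $[0,2]$, we have $\|e^{Y(t)}\|_j\leq C_je^{2r}$ for all $t$. Summing over unit intervals as in \eqref{eq:Lrandom}, we see that the depth $-H-Y(\theta)=I(\theta-1)-B(\theta)$ is $O(e^{2r})$ in $L^{16}$. The drift of $Y$ is at least $r/2$ on $[\theta,T]$, so $\|T\|_{16}\leq Ce^{2r}$. The bound for $\xi^-$ follows from Lemma \ref{lem:loss} and \eqref{eq:Lrandom}.

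Let $\Gamma$ be the part of $\Gamma_0$ on which $T\leq e^{4r}$ and $\sigma(W-W(T))\leq r$ on $[T,T+4]$, and which avoids the exceptional events of Lemma \ref{lem:quiet}(b) for $\eta=e^{-595r}$ and $t\in\{4,t_2\}$. Then $\PP(\Gamma^c)\leq Ce^{-20r}$, and (a) holds. On $\Gamma$ we have $\alpha\leq\eta$ on $[0,4]$ and on $[t_2-2,T+4]$. Lemma \ref{lem:quiet} shows that $v$ is constant up to a factor $1+O(e^{-200r})$ on $[3,4]$ and on $[t_2-1,T+4]$, which gives (b).

Finally, $\alpha\leq e^{-r/10}$ up to time $t_1+4/5$, so that $1/2\leq v/v(4)\leq2$ on $[3,t_1+4/5]$. By \eqref{eq:outbreak} we get $v/v(4)\leq2-e^{r/3}/2$ on $[t_1+8/5,t_1+9/5]$, which gives (c).
\end{proof}

\begin{proposition}\label{prop:weak}
If $e^{-\sqrt r}\leq\sigma\leq1$ and $r$ is sufficiently large, then $\lambda>0$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:weak} and \ref{lem:loss}, we have $\xi\geq r/4-1-\ell(t_2)-L(t_1+2,t_2)$ on $\Gamma$. Since $\log K\leq C\sqrt r$ and $\EE[\xi^-;\Gamma^c]\to0$, it follows that $\EE[\xi\wedge r]\geq r/5$. Apply Lemma \ref{lem:cycles}.
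\end{proof}

\subsection{The multiplier of an outbreak}\label{sec:multiplier}

During an outbreak $v$ becomes exponentially large, and without noise it then returns to its former value. We compute the first correction to this cancellation.

Fix $Y_0\in\mathcal E$ and replace $\sigma W$ by a function $b\in C[0,t_2]$, with supremum norm $\|b\|$. Thus $Y(t)=r(t-t_1)+b(t)-I(t-1)$ for $t\geq0$, where we allow $b(0)\neq0$. Let $\bar v$ be the solution of the variational equation for $t\geq1$ with $\bar v=1$ on $[0,1]$, and put $M(b)=\bar v(t_2)$. Further, define
\[
t_*=t_1+\frac{3\log r}{r},\qquad J_b(t)=\int_0^te^{r(s-t_1)+b(s)}\dd s,\qquad Q=J_0e^{-J_0}.
\]

\begin{proposition}\label{prop:mult}
If $\|b\|\leq r^{-3}/2$, then
\begin{equation}\label{eq:mult}
M(b)=1-e^r\int_0^{t_*}\big(b(t+1)-b(t)\big)Q'(t)\dd t+O\big(e^{-r}+r^{12}\|b\|+r^{11}e^r\|b\|^2\big).
\end{equation}
Moreover, $I(t_2-1)=(1+o(1))e^r$, $Y\leq-r^2/4$ on $[t_1+2,t_2]$, and $\|U(t,s)\|\leq e^{4r}$ for all integers $0\leq s\leq t\leq t_2$.
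\end{proposition}

\begin{proof}
\textit{Step 1: the size of the outbreak.} The quantity $S(b)=I(t_2-1)$ is a holomorphic function of complex-valued $b$. We estimate it on the complex ball $\|b\|\leq r^{-3}$. Induction over unit intervals gives $|I(t)|\leq e^{-H}+2r^2e^{r(t-t_*)}$ for $t\leq t_*$. In particular $|I(t-1)|\leq3r^2e^{-r}$ for such $t$, and hence
\[
|I-J_b|\leq Cr^4e^{-r}\qquad\text{on }[0,t_*].
\]
On this interval $\operatorname{Re}J_b\geq0$ and $|\operatorname{Im}J_b|\leq C/r$. So $|\operatorname{Im}Y|\leq C/r$ on $[0,t_*+1]$, and $\operatorname{Re}I$ increases there. Therefore $\operatorname{Re}I\geq r^2/2$ on $[t_*,t_*+1]$. A second induction gives $\operatorname{Re}I\geq r^2/3$ and $\operatorname{Re}Y\leq-r^2/4$ on $[t_*+1,t_2]$. It follows that
\[
S(b)=e^r\Psi(b)+O(r^6),\qquad\Psi(b)=\int_0^{t_*}e^{b(t+1)-b(t)}e^{-J_b(t)}J_b'(t)\dd t,\qquad|\Psi(b)|\leq Cr^2.
\]
For real $b$ we have $\Psi(b)=1+o(1)$. The bound for $U$ follows by multiplying the estimates $\|U(i+1,i)\|\leq1+I(i)-I(i-1)$. The factors with $i=t_1+1$ and $i=t_1+2$ are $O(e^r)$, and the other factors have a bounded product.

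\textit{Step 2: differentiation.} The derivative of $Y$ with respect to $b$, in the direction of the constant function $\mathbf1$, is $\bar v$. Hence $M(b)=1-S'(b)\mathbf1$. Cauchy's estimates, applied to $\Psi$ and to $S-e^r\Psi$, give
\[
M(b)-M(0)=-e^r\Psi''(0)(\mathbf1,b)+O\big(r^{12}\|b\|+r^{11}e^r\|b\|^2\big).
\]
Adding a constant $y$ to $b$ multiplies $J_b$ by $e^y$. Therefore
\[
\Psi'(b)\mathbf1=\int_0^{t_*}e^{b(t+1)-b(t)}\big(J_be^{-J_b}\big)'(t)\dd t.
\]
Its derivative at $0$ in the direction $b$ is the integral in \eqref{eq:mult} plus the derivative of $J_b(t_*)e^{-J_b(t_*)}$. The latter is $O(r^4e^{-r^2}\|b\|)$.

\textit{Step 3: the case $b=0$.} The function $Y'(t)/r=1-e^{Y(t-1)}/r$ solves the variational equation for $t\geq1$. It differs from $\bar v$ by at most $e^{-H}$ on $[0,1]$, and thus by at most $e^{4r-H}$ at $t_2$. Hence $M(0)=1+O(e^{-r})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}]
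By Propositions \ref{prop:strong} and \ref{prop:weak}, it remains to consider large $r$ and
\[
\sigma=s\sqrt{2r}\,e^{-r}\leq e^{-\sqrt r},\qquad s\geq s_0,
\]
where $s_0>0$ is fixed. Integration by parts gives
\[
\int_0^{t_*}\big(W(t+1)-W(t)\big)Q'(t)\dd t=\int_0^{t_*}Q(t)\dd W(t)-\int_1^{t_*+1}Q(t-1)\dd W(t)+Q(t_*)\big(W(t_*+1)-W(t_*)\big).
\]
Both $Q(t_*)$ and $\int_1^{t_*}Q(t)Q(t-1)\dd t$ are exponentially small in $r$. The substitution $x=J_0(t)$ shows that $r\int_0^{t_*}Q^2\to\int_0^\infty xe^{-2x}\dd x=1/4$. So the left-hand side is a centred Gaussian variable with variance $(1+o(1))/(2r)$.

Let $\Gamma'=\Gamma\cap\{\max_{[0,t_2]}|W|\leq r\}$, so that $\PP(\Gamma'^c)\leq Ce^{-20r}$. By Proposition \ref{prop:mult}, there are a standard normal variable $Z$ and a number $s'=(1+o(1))s$ such that
\begin{equation}\label{eq:MZ}
M:=M(\sigma W)=1+s'Z+O\big((1+s)e^{-\sqrt r/2}\big)\qquad\text{on }\Gamma'.
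\end{equation}

\textit{The lower bound.} On $\Gamma'$ we have $v/v(4)-\bar v=O(e^{-200r})$ on $[3,4]$, and hence $v(t_2)/v(4)=M+O(e^{-r})$. The event $\Delta=\{|1+s'Z|\leq(1+s)r^{-3}\}$ has probability $O(r^{-3})$. On $\Gamma'\setminus\Delta$, Lemma \ref{lem:weak}(b) gives
\[
\xi=\log|1+s'Z|+o(1)\leq2r.
\]
On $\Gamma'$ we also have $\xi\geq-1-\ell(t_2)-L(4,t_2)$. This lower bound and $\log|1+s'Z|$ are both $O(r)$ in $L^4$, so $\Gamma'\cap\Delta$ contributes $o(1)$ to the expectations. So does $\Gamma'^c$, since $\|\xi^-\|_4\leq e^{3r}$. We conclude that
\begin{equation}\label{eq:gainW}
\EE[\xi\wedge2r]\geq\Lambda(s')-o(1).
\end{equation}
For $s\geq(1+\eps)s_*$ the right-hand side is positive by Lemma \ref{lem:Lambda}. Lemma \ref{lem:cycles} now proves (i).

\textit{The length of a cycle.} From here on, $s$ lies in a compact set. Since $Y(T)=Y(0)$, we have $I(T-1)=B(T)$, which is $O(e^{3r})$ in $L^2$. On $\Gamma'$ it equals $(1+o(1))e^r$. Wald's identity yields
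\[
r\,\EE T=\EE B(T)=(1+o(1))e^r.
\]
By the law of large numbers for martingale differences, all limit points of $T_j/j$ are almost surely of the form $(1+o(1))e^r/r$. Together with \eqref{eq:gainW}, Lemma \ref{lem:cycles} and \eqref{eq:lower}, this gives $\lambda\geq(\Lambda(s)-o(1))re^{-r}$.

\textit{The upper bound.} If $\max|v_0|\leq1$, then $|v-v(0)\bar v|\leq e^{-H}$ on $[0,1]$. On $\Gamma'$, Proposition \ref{prop:mult} therefore gives $\|U(t_2,0)\|\leq|M|+e^{-r}$. Gr\"onwall's inequality gives $\log\|U(t,t')\|\leq I(t-1)-I(t'-1)$. Hence $\log\|U(T,t_2)\|=o(1)$ on $\Gamma'$, and $\log\|U(T,0)\|\leq B(T)$ always. By \eqref{eq:MZ}, the variable $\max\{\log\|U(T,0)\|,-r\}$ has mean at most $\Lambda(s)+o(1)$, and it is $O(e^{3r})$ in $L^2$. Submultiplicativity and the law of large numbers now give $\lambda\leq(\Lambda(s)+o(1))re^{-r}$. This proves (ii).
\end{proof}

\section{Chaos in the Mackey--Glass equations}\label{sec:MG}

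\begin{theorem}\label{thm:MG}
Let $q\in\{0,1\}$, $p>0$ and $m=p-q$.
\begin{enumerate}[\normalfont(i)]
\item If $m\leq1$, then $\lambda<0$ for all $\gamma,r,\sigma>0$ for which \eqref{eq:MG} has an invariant measure.
\item For all $m>1$ and $\gamma>0$ there is a $\sigma_0$ such that \eqref{eq:MG} has an invariant measure, and $\lambda>0$, whenever $\sigma\geq\sigma_0$ and $\log r\geq(m\sigma)^2$.
\item For all $\gamma,\sigma>0$ there is an $m_0$ such that the same conclusion holds whenever $m\geq m_0$ and $\log r\geq(m\sigma)^2$.
\end{enumerate}
\end{theorem}

For the unimodal feedback $x/(1+x^p)$, the threshold is thus $p=2$. The idea of the proof is visible in \eqref{eq:average}. A burst of production, that is, a rapid increase of $A$, replaces $v(t)$ by about $-mv(t-1)$. Cancellation occurs only if another burst is under way exactly one delay after $v$ has changed sign. The roughness of $W$ makes this coincidence unlikely (\S\ref{sec:clean}), and its cost is moderate (\S\ref{sec:moderate}).

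We prove (ii) and (iii) together, and refer to them as the \emph{strong noise} case and the \emph{steep feedback} case. Put
\[
R=m\sigma,\qquad h=\log R,\qquad H=\sigma h,\qquad\eps=e^{-h^2},\qquad\delta=R^{-3}.
\]
In both cases $R\to\infty$, $\kappa\geq R^2/2$, $c\leq\sigma\leq R$ and $1<m\leq CR$. Constants may depend on the parameters that are held fixed, but not on $r$ or on the initial data. An event is \emph{overwhelming} if its complement has probability $O(R^{-j})$ for every $j$. A random variable is \emph{polynomially bounded} if each of its moments is bounded by a power of $R$.

\subsection{Boundedness in probability and construction of the cycles}

\begin{lemma}\label{lem:depth}
Let $V(t)=\exp(Y(t)^-/\sigma)$. For large $R$,
\begin{equation}\label{eq:drift}
\EE[V(t+2)\mid\F_t]\leq V(t)/2+C.
\end{equation}
If $Y(0)\geq0$, then $\sup_{t\geq0}\EE\max_{[t,t+2]}V\leq C$. Moreover, \eqref{eq:MG} has an invariant measure.
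\end{lemma}

\begin{proof}
Let $O=\osc(B,[t,t+2])$. Since $Y-B$ is non-decreasing, $Y^-\leq Y(t)^-+O$ on $[t,t+2]$. We claim that
\[
Y(t+2)^-\leq\big(Y(t)^--\kappa\big)^++2O+1.
\]
This is clear if $Y\geq0$ somewhere in $[t,t+1]$. Otherwise it follows from the bound $G(y)\geq\min\{0,y+\kappa\}-\log2$, valid for $y\leq0$, and from
\begin{equation}\label{eq:voc}
e^{Y(u)}=e^{Y(0)+B(u)}+\int_0^ue^{G(Y(s-1))+B(u)-B(s)}\dd s,
\end{equation}
where we take $u=t+2$ and keep only the integral over $[t+1,t+2]$. The exponential moments of $O/\sigma$ are bounded, and $\kappa/\sigma\to\infty$. This gives \eqref{eq:drift} and the moment bound.

In particular, $Y$ is bounded below in probability. It is bounded above in probability by \eqref{eq:voc}, because $G$ is bounded above and $\int_0^\infty e^{B}<\infty$ almost surely. We now use \cite[Cor.~4.5]{BGV}: a Brownian delay equation with locally Lipschitz coefficients, bounded noise coefficient, drift bounded on one side and global solutions has an invariant measure as soon as one solution is bounded in probability.
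\end{proof}

Let $\mathcal E=\{\varphi:\min\varphi=\varphi(0)=H\}$ and $d=4$. For $Y_0\in\mathcal E$, define $a_1=\inf\{t\geq0:k(t)\geq\eps\}$. Call an integer $i$ \emph{high} if $Y>H$ on $[i-1,i]$. Let $\theta$ be the first high integer that is at least $a_1+4$, and let $T$ be the first time after $\theta$ at which $Y=H$.

\begin{lemma}\label{lem:duration}
We have $\PP(a_1>t)\leq Ce^{-ct/\sigma^2}$ for $t\geq8H/\gamma$. The event $\theta-a_1\leq h^4$ is overwhelming. The variables $T$ and $\xi^-$ are polynomially bounded.
\end{lemma}

\begin{proof}
Before $a_1$ we have $Y(t)\leq H+\sigma W(t)-\gamma t/2$. So $a_1>t\geq8H/\gamma$ requires $\sigma W(t)\geq\gamma t/8$ or $Y(t)\leq-\gamma t/4$. Lemma \ref{lem:depth} gives the first claim.

Let $n=2\lceil h^2\rceil+10$. By \eqref{eq:drift}, $\EE[V(t+n)\mid\F_t]\leq V(t)/2+C_1$ for some constant $C_1\geq1$. We claim that, if $t$ is an integer with $V(t)\leq8C_1$, then $[t+1,t+n]$ contains a high integer with conditional probability at least some $c_1>0$. Note that $Y(t)\geq-C\sigma$.

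In the strong noise case $\gamma n\leq\sigma$, and it suffices that $W-W(t)\geq2h$ on $[t+n-1,t+n]$. This has probability at least $c$.

In the steep feedback case, with probability at least $c$ the increments of $B$ force $Y>\sigma$ on $[t+1,t+2]$. If $Y(t+2)\geq2H$, then $t+3$ is high with probability at least $c$. If not, let $t'$ be the next time at which $Y=\sigma$. On $[t+2,t']$ we have $k\leq e^{-R}$, so the drift is at most $-\gamma/2$, and $t'\leq t+2+h^2$ with probability at least $1/2$. With probability at least $c$, the function $B-B(t')$ stays in $[-4\sigma,\sigma]$ on $[t',t'+4]$ and below $-3\sigma$ on $[t'+1/2,t'+1]$. Then $k\leq Ce^{-R}$ on $[t',t'+1]$, and so $-3\sigma\leq Y\leq-\sigma$ on $[t'+1/2,t'+1]$. By \eqref{eq:voc}, $Y\geq R-C>H$ on $[t'+2,t'+4]$. This proves the claim.

Let $C_2=2C_1/c_1$ and let $F$ be the event that $[t+1,t+n]$ contains no high integer. Then
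\[
\EE\big[(V(t+n)+C_2)\mathbf1_F\mid\F_t\big]\leq
\begin{cases}V(t)/2+C_2-C_1,&V(t)\leq8C_1,\\ 5V(t)/8+C_2,&V(t)>8C_1.\end{cases}
\]
Both bounds are at most $(1-c)(V(t)+C_2)$. By iteration, a fixed interval of length $t$ contains no high integer with probability at most $Ce^{-ct/h^2}$. A union bound over the position of $a_1$ gives, for $t\geq1$,
\[
\PP(\theta-a_1>t)\leq\PP(a_1>R^3t)+CR^3t\,e^{-ct/h^2}.
\]
This proves the second claim, and shows that $\theta$ is polynomially bounded.

By \eqref{eq:mu}, $A(t)\leq\log(1+t)+m\max_{[0,t]}Y^-+\max_{[0,t]}|B|$. In view of Lemma \ref{lem:depth}, the values of $A$ and $Y$ at a polynomially bounded time are polynomially bounded. This applies to $Y(\theta)$. The drift of $Y$ is at most $-\gamma/2$ on $[\theta,T]$, so $T$ is polynomially bounded, and then so is $A(T+4)$. Finally, $\xi^-\leq L(4,T+4)+A(T+4)$ by Lemma \ref{lem:loss}, and the moments of $L(4,T+4)$ are estimated as in \eqref{eq:Lrandom}.
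\end{proof}

Let $\Gamma$ be the event on which all of the following hold:
\begin{enumerate}[(G1)]
\item $a_1\leq R^3$, $\theta-a_1\leq h^4$ and $T\leq\eps^{-1/4}$;
\item $Y\geq-\sigma h^2$ on $[-1,2R^3]$;
\item $\osc(W,I)\leq h|I|^{1/2}$ for all intervals $I\subset[0,2R^3]$ of length $|I|\geq\delta$;
\item $Y\geq H/2$ on $[-1,6]$ and on $[\theta-1,T+4]$;
\item $|v/v(t)-1|\leq\eps$ on $[t-1,t]$, for $t=4$ and $t=\theta+4$;
\item the set of $t\in[4,2R^3]$ with $\ell(t)>h^2$ has Lebesgue measure at most $\delta/2$.
\end{enumerate}
This event is overwhelming. For (G1)--(G4), use Lemmas \ref{lem:depth} and \ref{lem:duration} and Gaussian tail bounds. Property (G4) gives $\alpha\leq e^{-R}$ on $[0,6]$ and on $[\theta,T+4]$, so that $a_1>6$, and (G5) follows from Lemma \ref{lem:quiet}(b). For (G6), use \eqref{eq:ell} and Markov's inequality.

On $\Gamma$ we normalise $v(4)=1$. Lemma \ref{lem:quiet}(a) then gives
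\begin{equation}\label{eq:ends}
v=1+O(\sqrt\eps)\ \text{ on }[3,a_1],\qquad\xi=\log|v(\theta+4)|+O(\sqrt\eps).
\end{equation}
By (G2), up to time $2R^3$ we have
\begin{equation}\label{eq:linearG}
G(Y)=-mY+O(1),\qquad G'(Y)=-m(1+O(\eps)).
\end{equation}
Since $Y-B$ is non-decreasing, \eqref{eq:mu} now yields the one-sided bound
\begin{equation}\label{eq:onesided}
\log\frac{\mu(s)}{\mu(t)}\geq m\big(B(t-1)-B(s-1)\big)+B(t)-B(s)-C,\qquad1\leq s\leq t\leq2R^3.
\end{equation}

\subsection{The cost of a cancellation}\label{sec:moderate}

Lemma \ref{lem:loss} loses the increment of $A$, which is of order $R$. On $\Gamma$ we can do much better.

\begin{lemma}\label{lem:moderate}
On $\Gamma$ we have $\xi\geq-Ch^6$.
\end{lemma}

\begin{proof}
By \eqref{eq:mu} and \eqref{eq:linearG}, $w'(t)$ has the sign of $-w(t-1)$. If $w(z)=0$ and $w$ has no zero in $[z-1,z)$, then $w$ is strictly monotone on $[z,z+1]$. Since $w>0$ on $[3,4]$, the zeros of $v$ in $[3,2R^3]$ are therefore more than one unit apart.

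Put $P(t)=\inf_{4\leq u\leq t}\int_{u-\delta}^u|v|$. Let $a_1\leq t\leq\theta+4$ and $u\in[t-\delta,t+1/2]$. We claim that
\begin{equation}\label{eq:claim}
e^{-A(u)}\int_{u-1}^u|w|\geq c\,\delta P(t).
\end{equation}
If $A(u)-A(u-3/4)\leq1$, this follows by restricting the integral to $[u-1/2-\delta,u-1/2]$. Otherwise there is an $s\in[u-3/4,u]$ with $\mu(s)\geq e^{A(u)}/2$. By \eqref{eq:onesided} and (G3), we have $\mu\geq ce^{A(u)}$ on $[s-6\delta,s]$. On one half of this interval $v(\cdot-1)$ does not change sign, so $w$ is monotone there. Divide that half into three parts of length $\delta$. Across the middle part, $w$ changes by at least $ce^{A(u)}P(t)$. Hence $|w|$ is at least half this amount throughout one of the outer parts, and \eqref{eq:claim} follows.

If $\ell(u)\leq h^2$, then \eqref{eq:claim} gives $|v(u)|\geq c\,\eps\delta P(t)$. By (G6), we obtain $P(t+1/2)\geq c\,\eps\delta^2P(t)$. Starting from $P(a_1)\geq\delta/2$ and iterating at most $2h^4+9$ times, we find $\log P(\theta+4)\geq-Ch^6$. Now use (G5) and \eqref{eq:ends}.
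\end{proof}

\subsection{Clean bursts}\label{sec:clean}

Define the stopping times
\[
b_j=a_j+1/R,\qquad a_{j+1}=\inf\{t\geq b_j+1:k(t)\geq\eps\}.
\]
We say that the burst at time $a_j$ is \emph{clean} if
\begin{equation}\label{eq:clean}
A(b_j)-A(a_j)\geq h^2\qquad\text{and}\qquad k<\eps\ \text{ on }[a_j+1,b_j+1].
\end{equation}
Let $\Gamma'$ be the part of $\Gamma$ on which all bursts with $a_j\leq\theta$ are clean. On $\Gamma$, the number $j_*$ of such bursts satisfies $1\leq j_*\leq h^4+1$.

\begin{lemma}\label{lem:gainMG}
On $\Gamma'$ we have $\xi=j_*\log m+o(1)$.
\end{lemma}

\begin{proof}
We show by induction that
\begin{equation}\label{eq:pure}
v=(-m)^j\big(1+O((j+1)\sqrt\eps)\big)\qquad\text{on }[b_j,\,a_{j+1}\wedge(\theta+4)],
\end{equation}
where $b_0=3$. For $j=0$ this is \eqref{eq:ends}. Suppose it holds for $j-1$, with $j\leq j_*$. Then it holds on $[a_j-1,a_j]$.

Apply \eqref{eq:average} with $s=a_j$, and use \eqref{eq:linearG}. This gives $|v|\leq2m^j$ on $[a_j,a_j+1]$. For $t\in[b_j,a_j+1]$ the weight of $v(a_j)$ is at most $\eps$, which gives \eqref{eq:pure} on that interval. On $[a_j+1,a_{j+1}]$ we have $k\leq\eps$. By Gr\"onwall's inequality, up to time $\theta+4$ this adds a relative error $O(m\eps h^4)=o(\sqrt\eps)$. The induction is complete.

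By (G4) we have $a_{j_*+1}>\theta+4$, so the lemma follows from \eqref{eq:ends}.
\end{proof}

\begin{proposition}\label{prop:clean}
There is an $\eta>0$ such that $\PP(\Gamma\setminus\Gamma')\leq CR^{-\eta}$.
\end{proposition}

\begin{proof}[Proof in the strong noise case]
Here $m$ is fixed and $\sigma$ is comparable to $R$. Write $\omega(t,u)=\osc(W,[t-u,t+u])$ and $n=\lfloor\log_4R^{3/2}\rfloor$. By Lemma \ref{lem:regular}, at the cost of probability $O(1/R)$ we may assume that
\begin{equation}\label{eq:regular}
\sum_{i=1}^n4^i\omega(t,4^{-i})^2\leq Cn\qquad\text{for all }t\in[1,2R^3].
\end{equation}
Consider a burst $a=a_j\leq\theta$ on $\Gamma$, and let $b=b_j$. We give sufficient conditions for the two parts of \eqref{eq:clean}.

\textit{First part.} Let $u=4^{-i}\in[R^{-3/2},R^{-1}]$ and $\Theta(u)=\omega(a-1,u)+\omega(a-2,u)$. By \eqref{eq:onesided},
\[
\int_{a-1}^{a-1+u}\mu\leq e^{C+C\sigma\Theta(u)}\int_{a-1-u}^{a-1}\mu\leq e^{C+C\sigma\Theta(u)}e^{A(a-1)}.
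\]
Hence $A(a-1+u)-A(a-1)\leq C+C\sigma\Theta(u)$. By \eqref{eq:mu} and \eqref{eq:linearG}, there is thus a constant $C_3$ with
\[
\log\frac{\mu(s)}{\mu(a)}\geq\sigma\big(W(a)-W(s)-C_3\Theta(u)\big)-C,\qquad a\leq s\leq a+u.
\]
Suppose that, for one of these values of $u$,
\begin{equation}\label{eq:first}
W(a)-W(a+u)\geq C_3\Theta(u)+\sqrt u.
\end{equation}
Then (G3) gives $\mu\geq\mu(a)\exp(cR^{1/4})$ on $[a+u-\delta,a+u]$. Since $\mu(a)\geq\eps e^{A(a)}$, we obtain $A(b)-A(a)\geq cR^{1/4}+\log(\delta\eps)\geq h^2$.

\textit{Second part.} Suppose that, for some $u=4^{-i}\in[R^{-1/2},1/4]$,
\begin{equation}\label{eq:second}
W(a+1)-W(a+1-u)\geq-m\big(W(a)-W(a-u)\big)+\sqrt u.
\end{equation}
For $t\in[a+1,b+1]$, it follows from \eqref{eq:onesided} and (G3) that
\[
\frac1{k(t)}=\frac{e^{A(t)}}{\mu(t)}\geq\int_{a+1-u-\delta}^{a+1-u}\frac{\mu(s)}{\mu(t)}\dd s\geq\delta\exp\big(\sigma\sqrt u-ChR^{1/2}\big)>\frac1\eps,
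\]
because $\sigma\sqrt u\geq cR^{3/4}$.

In both \eqref{eq:first} and \eqref{eq:second}, the left-hand side is a Brownian motion in $u\in[0,1]$ that is independent of $\F_a$. The right-hand side is $\F_a$-measurable. Writing it as $2^{-i}x_i$, we have $\sum x_i^2\leq Cn$ under \eqref{eq:regular}. In each case at least $n/4$ values of $i$ are available. By Lemma \ref{lem:persist}, the probability that $\sum x_i^2\leq Cn$ and that all these values fail is at most $2e^{-cn}\leq CR^{-c}$. Summing over $j\leq h^4+1$ completes the proof.
\end{proof}

\begin{proof}[Proof in the steep feedback case]
Here $\sigma$ is fixed and $m$ is comparable to $R$. Write $a=a_1$, $b=b_1$ and $F=H+B$, so that $Y=F+A$. By Lemma \ref{lem:duration} we may assume $a\leq h^3$. On $\Gamma$ we then have $|F|\leq h^4$ on $[0,a+10]$ and $A(a)\leq\eps h^3$.

Recall that $\log k(t)=-mY(t-1)-Y(t)+O(1)$. This is at most $-h^2$ for $t\leq a$, with equality at $t=a$. Therefore
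\begin{equation}\label{eq:level}
F\geq-2h^4/m\ \text{ on }[0,a-1],\qquad F(a-1)\leq2h^4/m.
\end{equation}
Let $t_0$ be the first time at which $F=2h^4/m$, so that $t_0\leq a-1$. By the strong Markov property, outside an event of probability $O(R^{-1/4})$ we have
\[
\min_{[t_0,t_0+1/R]}F\leq-R^{-3/4},\qquad F(t_0+1)\geq-z+R^{-1/4},\qquad\text{where }z=-\min_{[t_0,t_0+1]}F.
\]
Indeed, each of these says that the maximum of a Brownian motion with drift is not unusually small; for the second one, reverse time.

By \eqref{eq:level}, the first minimum is attained at some $s_0\in(a-1,b-1]$. In particular, $a-1\leq t_0+1/R$. For $0\leq s\leq a$ we have $\log\mu(s+1)=-mF(s)+O(h^4)$. Integrate this over the intervals of length $\delta$ that end at the two minima. Using (G3), we obtain
\[
A(b)\geq cR^{1/4},\qquad A(a+1)\geq mz-Ch^4.
\]
For $t\in[a+1,b+1]$, the time $t-1$ lies within $2/R$ of $t_0+1$. So $Y(t-1)\geq F(t-1)\geq-z+R^{-1/4}/2$, and
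\[
\log k(t)\leq-mY(t-1)-F(t)-A(t)\leq-cR^{3/4}.
\]
Thus the first burst is clean. Finally, $Y\geq cR^{1/4}>H$ on $[b,a+10]$. Hence $\theta\leq a+5<a_2$, and there is no other burst to consider.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MG}]
(i) If $m\leq1$, then $|G'|<1$, and so $\rho=\max_{[-1,1]}|G'(Y)|<1$. If $\max|v_0|\leq1$, then \eqref{eq:average} gives $|v|\leq1$ at all times, and then
\[
\|U(2,0)\|\leq\rho+(1-\rho)e^{-A(1)}<1.
\]
Proposition \ref{prop:ergodic} yields $\lambda<0$.

(ii) and (iii). The invariant measure exists by Lemma \ref{lem:depth}. Split the expectation over $\Gamma'$, $\Gamma\setminus\Gamma'$ and $\Gamma^c$. Lemmas \ref{lem:moderate} and \ref{lem:gainMG} and Proposition \ref{prop:clean} give
\[
\EE[\xi\wedge\log m]\geq(1-o(1))\log m-Ch^6R^{-\eta}-\|\xi^-\|_2\,\PP(\Gamma^c)^{1/2}.
\]
The last term tends to zero, because $\xi^-$ is polynomially bounded and $\Gamma$ is overwhelming. So the right-hand side is at least $\frac12\log m>0$ for large $R$. By Lemma \ref{lem:duration}, $\EE T$ and $\EE(\xi^-)^2$ are bounded uniformly in the initial data. Lemma \ref{lem:cycles} gives $\lambda>0$.
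\end{proof}

\appendix

\section{Two multiscale estimates for Brownian motion}\label{app:BM}

As before, $\omega(t,u)=\osc(W,[t-u,t+u])$.

\begin{lemma}\label{lem:regular}
There is a constant $C$ such that, for each $n\geq1$, with probability at least $1-4^{-n}$,
\[
\sum_{i=1}^n4^i\omega(t,4^{-i})^2\leq Cn\qquad\text{for all }t\in[1,4^{3n}].
\]
\end{lemma}

\begin{proof}
Fix $t$, let $I_i=[t-2\cdot4^{-i},t+2\cdot4^{-i}]$, and consider the seminorm $F(f)=(\sum_{i=1}^n4^i\osc(f,I_i)^2)^{1/2}$. By scaling, $\EE F(W)^2\leq Cn$. For $f$ in the Cameron--Martin space,
\[
2^i\osc(f,I_i)\leq C\sum_{l\geq i}2^{i-l}\|f'\|_{L^2(I_l\setminus I_{l+1})},
\]
so Young's inequality gives $F(f)\leq C\|f'\|_{L^2}$. By Gaussian concentration \cite{Ledoux}, $\PP(F(W)>x\sqrt n)\leq e^{-cx^2n}$ for all large $x$. Take a union bound over $t\in4^{-n}\mathbb Z\cap[1,4^{3n}]$ and choose $x$ large. The factor $2$ in the definition of $I_i$ covers the times between grid points.
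\end{proof}

\begin{lemma}\label{lem:persist}
For every $C_0$ there is a $c>0$ with the following property. If $\mathcal I\subset\{1,\dots,n\}$ has at least $n/4$ elements and $\sum_{i\in\mathcal I}x_i^2\leq C_0n$, then
\[
\PP\big(2^iW(4^{-i})<x_i\text{ for all }i\in\mathcal I\big)\leq2e^{-cn}.
\]
\end{lemma}

\begin{proof}
The vector $(2^iW(4^{-i}))_{i\leq n}$ has covariance matrix $(2^{-|i-l|})$, whose eigenvalues lie in $[1/3,3]$. It therefore has the law of $Z/\sqrt3+Z'$, where $Z$ is a standard normal vector and $Z'$ is an independent centred Gaussian vector with covariance at most $3$ times the identity. With probability at least $1-e^{-n}$ we have $|Z'|^2\leq Cn$. In that case $|x_i|+|Z_i'|\leq C$ for at least $n/8$ indices $i\in\mathcal I$. Given $Z'$, each of these indices independently violates the inequality with probability at least $c$.
\end{proof}

\section{The function \texorpdfstring{$\Lambda$}{Lambda}}\label{app:Lambda}

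\begin{lemma}\label{lem:Lambda}
The function \eqref{eq:Lambda} is continuous and has exactly one zero $s_*>0$. It is negative on $(0,s_*)$, and positive and increasing on $(s_*,\infty)$.
\end{lemma}

\begin{proof}
We have $\Lambda(1/x)=f(x)-\log x$, where $f(x)=\EE\log|Z+x|$ is smooth and even. Its derivative is the principal value of $\EE(Z+x)^{-1}$. Differentiating the Gaussian density gives $f''=1-xf'$, and hence $f'(x)=e^{-x^2/2}\int_0^xe^{t^2/2}\dd t$. So the derivative of $x\mapsto\Lambda(1/x)$ has the sign of
\[
\int_0^xe^{t^2/2}\dd t-\frac{e^{x^2/2}}x.
\]
This expression has derivative $x^{-2}e^{x^2/2}$ and increases from $-\infty$ to $+\infty$. Thus $\Lambda(1/x)$ first decreases strictly and then increases strictly. It tends to $+\infty$ as $x\to0$ and to $0$ as $x\to\infty$, and the lemma follows.
\end{proof}

\end{document}
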